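\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lm}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\def\C{\mathbb{C}}
\def\T{\mathbb{T}}
\def\OO{\mathcal{O}}
\def\Core{\mathcal{C}}
\def\Hitch{\mathcal{M}}
\def\Base{\mathbb{A}}
\def\Fix{\mathsf{Fix}}
\def\ul{{\underline{\lambda}}}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\IHilb}{IHilb}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rk}{rk}
\newcommand{\qnom}{\genfrac{[}{]}{0pt}{}}

\title{Multiplicities for Hilbert schemes via curvilinear charts}
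\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Minets--\v{Z}ivanovi\'c computed the multiplicities of core Lagrangians in Hilbert schemes of points on elliptic surfaces, classified the very stable ideals, and found the equivariant multiplicities of very stable components.
We give a short proof of their theorem, uniform in the surface.
At a suitable point of each component, the core is the product of a smooth germ with an explicit fat point, and both formulas are read off from one Hilbert series.
The same chart yields the symmetry of equivariant pairings between upward flows and modified Procesi bundles.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
\subsection{Background}
The global nilpotent cone of a Hitchin system is usually not reduced.
Hausel--Hitchin~\cite{HH} used the action of $\T=\mathbb{G}_m$ to compute the multiplicities of its very stable components, and refined these numbers to polynomials in $t$.
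Minets--\v{Z}ivanovi\'c~\cite{MZ} defined such \emph{equivariant multiplicities} in terms of the nilpotent cone itself.
They also found a class of integrable systems in which the multiplicities of all components can be computed.

Namely, let $\theta:S\to\C$ be an elliptic surface of the parabolic or Painlev\'e family~\cite[Ex.~2.2]{MZ}; the simplest one is $T^*E\simeq E\times\C$, for an elliptic curve $E$.
We need only the following features of these surfaces:
\begin{itemize}
\item $S$ is a smooth connected quasi-projective $\T$-surface, with a symplectic form of weight $k>0$;
\item $\theta$ is proper, surjective, and homogeneous of degree $e>0$;
\item $S^\T$ consists of isolated points and at most one connected curve $C$, which occurs only when $k=1$.
\end{itemize}
Put $\Hitch=\Hilb^nS$, and let $\Theta:\Hitch\to\Base=\Sym^n\C$ be the proper map induced by $\theta$.
The \emph{core} is the scheme $\Core=\Theta^{-1}(0)$.
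For $Z\in\Hitch^\T$ and a connected component $F\subset\Hitch^\T$, write
\[
W^+_Z=\{Z':\lim_{t\to0}tZ'=Z\},\qquad W^-_F=\{Z':\lim_{t\to\infty}tZ'\in F\}.
\]
The point $Z$ is \emph{very stable} if $W^+_Z$ is closed, and \emph{wobbly} if it is not.
A fixed component is very stable if one of its points is.

\subsection{Hilbert schemes}
Call $p\in S^\T$ a \emph{source} if both of its tangent weights are positive; sources occur only in the Painlev\'e family.
Let $\Fix^\circ$ be the set of components of $S^\T$ other than sources.
Each $p\in\Fix^\circ$ has one positive tangent weight $w_p$, and the closure of $W^-_p$ is a component of the divisor $\theta^{-1}(0)$, with some multiplicity $m_p$.

The components $F_\ul$ of $\Hitch^\T$ whose subschemes avoid the sources are labelled by multipartitions $\ul=(\lambda(p))_{p\in\Fix^\circ}$ of $n$, see Section~\ref{ssec:fixed}.
Let $\ul'=(a_1,\dots,a_s)$ be the list of heights of all columns of all $\lambda(p)$.
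Set
\[
[a]_t=\frac{1-t^a}{1-t},\qquad [a]_t^{(r)}=\prod_{i=1}^r[a]_{t^i},\qquad
\binom{n}{\ul'}=\frac{n!}{\prod_ja_j!},\qquad
\qnom{n}{\ul'}_t=\frac{\prod_{i=1}^n[i]_t}{\prod_j\prod_{i=1}^{a_j}[i]_t}.
\]
Our goal is the main theorem of~\cite{MZ} on Hilbert schemes, which is the second theorem of its introduction.

\begin{thmintro}[{\cite[Sec.~4]{MZ}}]\label{thmA}
Let $S$ be as above, and $n\geq1$.
\begin{enumerate}
\item The irreducible components of $\Core$ are the closures of the cells $W^-_{F_\ul}$. Their multiplicities are
\[
m_\ul=\binom{n}{\ul'}\prod_{p\in\Fix^\circ}m_p^{|\lambda(p)|}.
\]
\item A fixed subscheme is very stable if and only if every point of its support is very stable in $S$ and carries a single column.
The very stable components are those $F_\ul$ for which $\lambda(p)$ is empty at each isolated wobbly $p$, and has at most one column at each isolated very stable $p$.
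\item The equivariant multiplicity of a very stable component $F_\ul$ is
\[
m_\ul(t)=\qnom{n}{\ul'}_t\frac{[e]_t^{(n)}}{\prod_{p\in\Fix^\circ}[w_p]_t^{(|\lambda(p)|)}}.
\]
\end{enumerate}
\end{thmintro}

The proof in~\cite{MZ} treats $T^*E$, the other parabolic surfaces, and the Painlev\'e surfaces in turn.
It obtains (2) by identifying the flow order on fixed components with a dominance order on multipartitions.
It obtains (3) from the arm--leg formula for tangent weights and a $K$-theoretic comparison of genuine and virtual multiplicities.
Finally, it reduces (1) to (3) by changing the torus action and passing to finite covers.

We replace these steps with two observations.
First, a very stable ideal is a limit of \emph{reduced} subschemes in its upward flow.
These lie on a closed smooth curve, hence so does the limit; this gives (2).
Second, each component of $\Core$ passes through a curvilinear subscheme transversal to $\theta^{-1}(0)$.
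The nearby ideals have the form $(f(y),x-g(y))$, and $\Theta$ does not depend on $g$.
So $\Core$ is locally $\Spec Q\times\C^n$ for a graded Artinian complete intersection $Q$.
Its dimension gives (1), and its Hilbert series gives (3).

Most of the tools are classical.
The chart $(f,g)$ appears in Atiyah--Hitchin~\cite[Ch.~6]{AH} and Haiman~\cite{Hai}.
Luan~\cite{Lu} used it to compute multiplicities for Hilbert schemes of non-reduced plane curves, and Gordon--Stafford~\cite[Sec.~6]{GS} computed characteristic cycles in $\Hilb^n\C^2$ by factorizing at general points of similar Lagrangians.
The family in Lemma~\ref{lm:spread} is a variant of Hartshorne's distraction~\cite{Har}; compare the descriptions of cells in~\cite{ES} and~\cite[Ch.~7]{Nak}.
From~\cite{MZ} we keep two ideas: moving the support to general points of $\theta^{-1}(0)$, and recognizing very stable upward flows as Hilbert schemes of curves.
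For the very stable locus on the product of a curve with $\C$, see also~\cite[Prop.~3.3]{Ziv}.

\subsection{Mirror symmetry}
Let $S$ be parabolic.
To a very stable ideal $I$, the paper~\cite{MZ} attaches the sheaf $\mathcal{W}_I=\OO_{W^+_I}$ and its conjectural mirror, the modified Procesi bundle $\mathcal{P}_I$.
Its principal evidence for this duality also follows from our chart.

\begin{thmintro}[{\cite[Sec.~7.5]{MZ}}]\label{thmB}
For very stable $I,J\in\Hitch^\T$, the equivariant Euler pairings satisfy
$\chi_t(\mathcal{W}_I^\vee,\mathcal{P}_J)=\chi_t(\mathcal{P}_I^\vee,\mathcal{W}_J)$.
\end{thmintro}

We identify the two graded vector spaces directly, without the $n!$ theorem or plethystic identities.
The other two theorems in the introduction of~\cite{MZ} concern abstract pre-integrable systems and machine computations for $n=2$.
They are neither used nor reproved here.

\subsection{Organization}
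Section~\ref{sec:core} describes the components of the core and proves Theorem~\ref{thmA}(2).
Section~\ref{sec:mult} proves parts (1) and (3).
Theorem~\ref{thmB} is proved in Section~\ref{sec:MS}.

\section{Core Lagrangians}\label{sec:core}
In this section, we find curvilinear subschemes on every component of the core, and classify the very stable points.
Local coordinates are holomorphic.
This is harmless, since multiplicities, local freeness and fibers of coherent sheaves are unchanged by analytification.
A function $f$ has \emph{degree} $d$ if $f(tz)=t^df(z)$, and $\chi_t$ is the Hilbert series for this grading.

\subsection{Flows}
By theorems of Fogarty and Beauville~\cite[Ch.~1]{Nak}, $\Hitch$ is smooth of dimension $2n$ and inherits a symplectic form of weight $k$.
We use Bia\l{}ynicki-Birula theory~\cite{BB}, \cite[Sec.~2]{HH} in the following form.
Let $Z$ be a point of a fixed component $F$.
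Then $W^+_Z$ and $W^-_F$ are smooth, irreducible and locally closed, and $W^+_Z$ is an affine space.
Their tangent spaces at $Z$ are the parts of $T_Z\Hitch$ of positive and of non-positive weight respectively.
The cells $W^-_F$ partition the underlying set of $\Core$.

\begin{lm}\label{lm:dim}
We have $\dim W^-_F=2n-\dim W^+_Z\leq n$.
The inequality is strict if the support of $Z$ contains a source.
\end{lm}
\begin{proof}
The symplectic form pairs the weights $\leq0$ perfectly with the weights $\geq k$.
Hence $\dim W^-_F\leq n$, with equality exactly when $T_Z\Hitch$ has no weights strictly between $0$ and $k$.
(This is the weight gap condition of~\cite{MZ}.)

Suppose that $Z$ meets a source $b$, and linearize the action near $b$.
Translating the part of $Z$ supported at $b$ defines an equivariant map $T_bS\to T_Z\Hitch$.
It is injective, because a translation moves the centre of mass.
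The two weights of $T_bS$ are positive with sum $k$, so they lie strictly between $0$ and $k$.
\end{proof}

\subsection{Fixed loci}\label{ssec:fixed}
Let $p\in S^\T$ be a point which is not a source.
Its tangent weights are $-l\leq0$ and $w=k+l>0$.
Linearize the action on a small bidisc around $p$, so that $t(x,y)=(t^{-l}x,t^wy)$.
The monomials of a given degree are totally ordered by divisibility.
Therefore every non-zero homogeneous germ is a monomial times a unit of degree $0$.
This has two consequences.

First, $\theta=x^cy^mu$ for such a unit $u$, and $m>0$ because $e>0$.
Replacing $y$ with $yu^{1/m}$, we may assume that
\begin{equation}\label{eq:normal}
t(x,y)=(t^{-l}x,t^wy),\qquad \theta=x^cy^m,\qquad e=wm-lc.
\end{equation}
Here $w=w_p$ and $m=m_p$ depend only on the fixed component containing $p$.
The upward flow $L_p\coloneqq W^+_p\subset S$ is an affine line, given near $p$ by $x=0$.

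Second, a fixed ideal of finite colength at $p$ is monomial, and so equals
\begin{equation}\label{eq:monomial}
(y^{a_1},\,xy^{a_2},\,\dots,\,x^{r-1}y^{a_r},\,x^r),\qquad a_1\geq\dots\geq a_r>0.
\end{equation}
We say that it has \emph{columns} of heights $a_1,\dots,a_r$.
A single column $(x,y^a)$ is the divisor $ap$ on the curve $L_p$.

Let $Z$ be a fixed subscheme avoiding the sources.
For each component $p\in\Fix^\circ$, collect the columns of $Z$ at all points of that component into a partition $\lambda(p)$.
The fixed subschemes with a given label $\ul$ form a connected component $F_\ul$ of $\Hitch^\T$.
Indeed, an isolated fixed point supports finitely many monomial ideals of each colength, and along $C$ this is the standard description of $(\Hilb^nT^*C)^\T$, see~\cite[Prop.~7.5]{Nak}.

\subsection{Separating the columns}
Fix $Z\in F_\ul$, and number all of its columns by $j=1,\dots,s$.
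Choose disjoint bidiscs~\eqref{eq:normal} around the points of its support.
For each $j$, let $g_j(y)$ be a polynomial of degree less than $a_j$, with $g_j(0)$ small.
The tuple $g=(g_j)$ has $n$ coefficients.

\begin{lm}\label{lm:spread}
Suppose that the numbers $g_j(0)$ are distinct.
Then $W^-_{F_\ul}$ contains the subscheme
\begin{equation}\label{eq:Zg}
Z_g=\bigsqcup_j\{x=g_j(y),\ y^{a_j}=0\},
\end{equation}
where the $j$-th piece lies in the bidisc of the $j$-th column.
\end{lm}
\begin{proof}
We can work in one bidisc, where $Z$ has the ideal~\eqref{eq:monomial}.
For arbitrary $g$, put
\[
P_j=\prod_{i<j}(x-g_i(y)),\qquad I_g=(y^{a_1}P_1,\dots,y^{a_r}P_r,P_{r+1}).
\]
The ring $\C[x,y]/(P_{r+1})$ is free over $\C[y]$ with basis $P_1,\dots,P_r$.
The $\C[y]$-span of the elements $y^{a_j}P_j$ in it is already an ideal, because $xP_j=P_{j+1}+g_jP_j$ and the heights are non-increasing.
So for every $g$, the elements $y^iP_j$ with $i<a_j$ form a basis of $\C[x,y]/I_g$.
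Thus the ideals $I_g$ define a flat family $Z_g$, supported at the points $(g_j(0),0)$, with $Z_0=Z$.
We have $I_g\subset(x-g_j,y^{a_j})$ for each $j$.
Comparing lengths, we see that $Z_g$ is given by~\eqref{eq:Zg} when the $g_j(0)$ are distinct.

The torus acts on this family by $g_j(y)\mapsto t^{-l}g_j(t^{-w}y)$, with non-positive weights.
As $t\to\infty$, the support stays in the bidisc, and $g$ converges to a fixed tuple $g^\infty$.
The fixed subschemes $Z_{\tau g^\infty}$, $0\leq\tau\leq1$, connect the limit to $Z$.
Hence the limit lies in $F_\ul$.
\end{proof}

\begin{cor}\label{cor:components}
For $Z\in F_\ul$, we have $\dim W^-_{F_\ul}=\dim W^+_Z=n$.
The closures of the cells $W^-_{F_\ul}$ are exactly the irreducible components of $\Core$.
\end{cor}
\begin{proof}
The subscheme~\eqref{eq:Zg} determines $g$ up to a permutation, so $\dim W^-_{F_\ul}\geq n$.
By Lemma~\ref{lm:dim} this is an equality, and all remaining cells have smaller dimension.
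Since $\Core$ is cut out by $n$ equations, it has no components of dimension less than $n$.
\end{proof}

\subsection{Very stable points}
As in~\cite{HH}, a fixed point $Z$ is very stable if and only if $\Theta:W^+_Z\to\Base$ is finite.
Indeed, if $W^+_Z$ is closed, this is a proper map of affine varieties.
Conversely, if this map is finite, then the immersion $W^+_Z\to\Hitch$ is proper.

In particular, $p\in S^\T$ is very stable if and only if it is not a source and $\theta|_{L_p}\neq0$.
The last condition means that $c=0$ in~\eqref{eq:normal}.
On $C$, it holds away from the finitely many singular points of the reduced fiber $\theta^{-1}(0)_{\mathrm{red}}$.

\begin{proof}[Proof of Theorem~\ref{thmA}(2)]
Let $Z$ be very stable, so that $\Theta:W^+_Z\to\Base$ is finite.
By Lemma~\ref{lm:dim}, this map is surjective and $Z$ avoids the sources.
Pick $Z'\in W^+_Z$ such that $\Theta(Z')$ consists of $n$ distinct non-zero numbers.
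Then $Z'$ is reduced, and the limits of its points as $t\to0$ are exactly the points $p_1,\dots,p_s$ of the support of $Z$.
Each line $L_{p_j}$ thus contains a point where $\theta\neq0$.
So each $p_j$ is very stable, and $L=\bigsqcup_jL_{p_j}$ is a closed invariant curve.
Being reduced, $Z'$ is a subscheme of $L$.
As $\Hilb^nL$ is closed in $\Hitch$, the limit $Z$ is a subscheme of $L$ too.
In other words, $Z$ has a single column at each $p_j$.

Conversely, let $Z=\sum_ja_jp_j$ be a divisor on $\bigsqcup_jL_{p_j}$, with all $p_j$ very stable.
Then $\prod_j\Sym^{a_j}L_{p_j}$ is a closed $n$-dimensional subvariety of $\Hitch$, which $\T$ contracts to $Z$.
Since $W^+_Z$ is irreducible of dimension $n$, we get
\begin{equation}\label{eq:upward}
W^+_Z=\prod_j\Sym^{a_j}L_{p_j},
\end{equation}
and $Z$ is very stable.
The claim about components follows, because the columns of $\lambda(C)$ can be placed at distinct very stable points of $C$.
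\end{proof}

\section{Multiplicities}\label{sec:mult}
In this section, we write down the core in one chart, and deduce both multiplicity formulas.

\subsection{Curvilinear charts}\label{ssec:chart}
Let $Z=\bigsqcup_jZ_j\in\Hitch$, where $Z_j$ has length $a_j$ and is supported at one point.
Suppose that we have coordinates $(x_j,y_j)$ centred at this point, such that $y_j$ generates the maximal ideal of $\OO_{Z_j}$.
Then $1,y_j,\dots,y_j^{a_j-1}$ is a basis of $\OO_{Z_j}$, and remains a basis for nearby subschemes.
Expanding $y_j^{a_j}$ and $x_j$ in it, we write every subscheme near $Z$ uniquely as
\begin{equation}\label{eq:chart}
\bigsqcup_j\{f_j(y_j)=0,\ x_j=g_j(y_j)\},\qquad f_j\text{ monic of degree }a_j,\quad \deg g_j<a_j.
\end{equation}
Conversely, \eqref{eq:chart} is a flat family of subschemes of length $n$.
Hence the $2n$ coefficients of $(f,g)$ are local coordinates on $\Hitch$.

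\begin{prop}\label{prop:product}
Suppose moreover that $\theta=y_j^{m_j}$ near $Z_j$, with $m_j>0$, for all $j$.
Then near $Z$ we have $\Core=\Spec Q\times U$, where $U\subset\C^n$ is an open set with coordinates $g$, and $Q$ is a local Artinian algebra generated by the coefficients of $f$.
If $y_j$ is assigned the (rational) degree $e/m_j$, then $Q$ is graded, and
\begin{equation}\label{eq:Q}
\chi_t(Q)=\frac{\prod_{i=1}^n(1-t^{ie})}{\prod_j\prod_{i=1}^{a_j}(1-t^{ie/m_j})},\qquad
\dim Q=n!\prod_j\frac{m_j^{a_j}}{a_j!}.
\end{equation}
\end{prop}
\begin{proof}
Let $y_{j1},\dots,y_{ja_j}$ be the roots of $f_j$.
The components of $\Theta$ are the elementary symmetric functions $\sigma_1,\dots,\sigma_n$ of the $n$ numbers $y_{ji}^{m_j}$.
They do not involve $g$.
This gives the product decomposition, with
\[
Q=R/(\sigma_1,\dots,\sigma_n),\qquad R=\bigotimes_j\C[y_{j1},\dots,y_{ja_j}]^{\mathfrak{S}_{a_j}}.
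\]
Here $R$ is a polynomial ring on $n$ generators of degrees $ie/m_j$, $1\leq i\leq a_j$, and $\sigma_i$ has degree $ie$.
The only common zero of $\sigma_1,\dots,\sigma_n$ is the origin, so they form a regular sequence.
This proves the first formula, and the second is its limit as $t\to1$.
\end{proof}

\subsection{Scheme-theoretic multiplicities}
It remains to apply Proposition~\ref{prop:product} at the right points.

\begin{proof}[Proof of Theorem~\ref{thmA}(1)]
The components were found in Corollary~\ref{cor:components}.
Take $Z_g\in W^-_{F_\ul}$ as in~\eqref{eq:Zg}, with all $g_j(0)$ distinct and non-zero.
Let the $j$-th column sit at $p$.
Near the $j$-th piece of $Z_g$, the function $x$ of~\eqref{eq:normal} is a unit, so we can use the coordinates
\[
x_j=x-g_j(0),\qquad y_j=x^{c/m_p}y.
\]
Then $y_j$ generates the maximal ideal of this piece, and $\theta=y_j^{m_p}$.
By Proposition~\ref{prop:product}, only one component of $\Core$ passes through $Z_g$, and its multiplicity is
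\[
\dim Q=\binom{n}{\ul'}\prod_{p\in\Fix^\circ}m_p^{|\lambda(p)|}.\qedhere
\]
\end{proof}

\subsection{Equivariant multiplicities}
Let us recall the definition from~\cite[Sec.~3.3]{MZ}.
Put $Y=W^-_{F_\ul}$.
Let $\mathcal{I}\subset\OO_\Core$ be its ideal, on an invariant open set where $Y$ is closed, and write $\gr^d=\mathcal{I}^d/\mathcal{I}^{d+1}$.
Then
\begin{equation}\label{eq:def}
m_\ul(t)=\sum_{d\geq0}\rk\,(\gr^d)_{\mathrm{tf}}.
\end{equation}
Here $(-)_{\mathrm{tf}}$ is the quotient by $\OO_Y$-torsion.
The equivariant rank $\rk$ is the character of the derived fiber at a point of $F_\ul$; it does not depend on the point, as $F_\ul$ is connected.
The sum is finite, because $\mathcal{I}$ is nilpotent at the generic point of $Y$.
(In~\cite{MZ}, one views $\bigoplus_d(\gr^d)_{\mathrm{tf}}$ as a sheaf on the normal bundle of $Y$, and inverts the pushforward along the zero section in localized $K$-theory before taking the rank.
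This sheaf is a finite extension of the pushforwards of its graded pieces, so the result is~\eqref{eq:def}.)

\begin{proof}[Proof of Theorem~\ref{thmA}(3)]
Let $Z\in F_\ul$ be very stable.
By part (2), at each point $p_j$ of its support $Z$ has the ideal $(x,y^{a_j})$, and $c=0$ in~\eqref{eq:normal}.
So Proposition~\ref{prop:product} applies to $Z$ itself, in the homogeneous coordinates~\eqref{eq:normal}.
The grading of $Q$ is the one given by $\T$, since $w_{p_j}=e/m_{p_j}$.

The variety $Y\subset\Core$ is smooth of dimension $n$, so near $Z$ it coincides with $\Core_{\mathrm{red}}=U$.
Denoting the maximal ideal of $Q$ by $\mathfrak{m}$, we get
\[
\gr^d=(\mathfrak{m}^d/\mathfrak{m}^{d+1})\otimes\OO_U
\]
near $Z$.
These sheaves are free, so there is no torsion to remove there.
Computing~\eqref{eq:def} at $Z$, we obtain
\[
m_\ul(t)=\chi_t(Q)=\frac{\prod_{i=1}^n(1-t^{ie})}{\prod_j\prod_{i=1}^{a_j}(1-t^{iw_{p_j}})}
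=\qnom{n}{\ul'}_t\frac{[e]_t^{(n)}}{\prod_j[w_{p_j}]_t^{(a_j)}},
\]
where we used $1-t^{iw}=(1-t)[i]_t[w]_{t^i}$.
Finally, $w_{p_j}=1$ if $p_j\in C$, and $a_j=|\lambda(p_j)|$ if $p_j$ is isolated.
\end{proof}

\begin{rmk}
By~\eqref{eq:upward}, the upward flow of a very stable $Z$ is given in our chart by $g=0$.
Thus $Q$ is the multiplicity algebra of $Z$ in the sense of~\cite{Hau}, for every surface $S$.
For $S=T^*E$ all $m_j$ equal $1$, and $R/(\sigma_1,\dots,\sigma_n)$ is Borel's presentation of the cohomology of a partial flag variety.
This recovers the description in~\cite[Sec.~4.5]{MZ}.
\end{rmk}

\section{Mirror symmetry}\label{sec:MS}
In this section, $S$ is parabolic.
We reduce Theorem~\ref{thmB} to $n=1$, where it is the symmetry of the Poincar\'e bundle.

\subsection{Modified Procesi bundles}
Let $\IHilb^nS=(S^n\times_{\Sym^nS}\Hitch)_{\mathrm{red}}$ be the isospectral Hilbert scheme, with projections $\pi$ to $S^n$ and $\rho$ to $\Hitch$.
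The map $\rho$ is finite.

\begin{lm}\label{lm:iso}
Let $L\subset S$ be a smooth closed curve.
Then $\rho$ is flat over a neighbourhood of $\Sym^nL\subset\Hitch$, and $\pi$ identifies the scheme $\rho^{-1}(\Sym^nL)$ with $L^n$.
\end{lm}
\begin{proof}
Around a point of $\Sym^nL$, take the chart~\eqref{eq:chart} with $L=\{x_j=0\}$, so that $\Sym^nL=\{g=0\}$.
A point of $\IHilb^nS$ over $(f,g)$ is an ordering of the support.
It is given by a map $\alpha$ on $\{1,\dots,n\}$ which takes the value $j$ exactly $a_j$ times, and by numbers $\eta_1,\dots,\eta_n$ with $f_j(y)=\prod_{\alpha(r)=j}(y-\eta_r)$.
The $r$-th point of the support is then $(g_{\alpha(r)}(\eta_r),\eta_r)$.
For each $\alpha$, these formulas define a graph in $S^n\times\Hitch$ with coordinates $(\eta,g)$.
Being reduced, $\IHilb^nS$ is the disjoint union of these graphs over our chart.
On each of them, $\rho$ is a base change of the flat map $\eta\mapsto f$, and $\pi$ identifies the subscheme $g=0$ with the corresponding open subset of $L^n$.
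\end{proof}

Suppose that we are given a $\T$-equivariant vector bundle $V_q$ on $S$ for each very stable $q\in S^\T$.
Write two very stable points of $\Hitch$ as $I=\sum_ia_ip_i$ and $J=\sum_jb_jq_j$.
Following~\cite[Sec.~7.4--7.5]{MZ}, put
\[
\mathcal{P}_J=\big(\rho_*\pi^*(\boxtimes_jV_{q_j}^{\boxtimes b_j})\big)^{\mathfrak{S}_b},\qquad \mathfrak{S}_b=\prod_j\mathfrak{S}_{b_j}.
\]
By Lemma~\ref{lm:iso}, this sheaf is locally free near $W^+_I$.
Denote $H(p,q)=H^0(L_p,V_q)$.

\begin{prop}\label{prop:sections}
There is an isomorphism of graded vector spaces
\[
H^0(W^+_I,\mathcal{P}_J)\simeq\bigoplus_A\bigotimes_{i,j}\Sym^{A_{ij}}H(p_i,q_j),
\]
where $A$ runs over matrices of non-negative integers with row sums $a_i$ and column sums $b_j$.
\end{prop}
\begin{proof}
Both $\rho_*$ and taking invariants commute with restriction to $W^+_I$.
By~\eqref{eq:upward} and Lemma~\ref{lm:iso}, we have $\rho^{-1}(W^+_I)=\bigsqcup_\alpha\prod_rL_{p_{\alpha(r)}}$, where $\alpha$ takes the value $i$ exactly $a_i$ times.
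Let $V_{q_{\beta(r)}}$ be the $r$-th factor of the external product above.
Then
\[
H^0(W^+_I,\mathcal{P}_J)=\Big(\bigoplus_\alpha\bigotimes_{r=1}^nH(p_{\alpha(r)},q_{\beta(r)})\Big)^{\mathfrak{S}_b}.
\]
The $\mathfrak{S}_b$-orbits of maps $\alpha$ are classified by the matrices $A_{ij}=|\alpha^{-1}(i)\cap\beta^{-1}(j)|$.
The stabilizer of $\alpha$ is $\prod_{i,j}\mathfrak{S}_{A_{ij}}$, and it acts by permuting equal tensor factors.
\end{proof}

\subsection{Duality check}
Let us recall the bundles $V_q$ used in~\cite[Sec.~7.2]{MZ}.
The surface $S$ is the crepant resolution of $(E\times\C)/\Gamma$, where $\Gamma=\mathbb{Z}/e$ acts on $E$ by group automorphisms, and $\T$ scales $\C$.
It parameterizes $\Gamma$-clusters $\xi\subset E\times\C$.
Let $\mathcal{L}$ be the Poincar\'e bundle on $E\times E$, linearized for the diagonal action of $\Gamma$.
It is defined by the divisor $\{u+v=0\}-\{u=0\}-\{v=0\}$, which is invariant under both $\Gamma$ and the swap of factors.
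Any two linearizations differ by a character, so each of them is compatible with the swap.
The Higgs bundle attached to $\xi$ in~\cite{Gr} is its Fourier--Mukai transform, whose fiber at $v\in E$ is $H^0(\xi\times\{v\},\mathcal{L})$.

For a very stable $q\in S^\T$, the $\T$-orbit $L_q\setminus\{q\}\subset(E\times\C^*)/\Gamma$ equals $(O_q\times\C^*)/\Gamma$ for a unique $\Gamma$-orbit $O_q\subset E$.
The tautological bundle $V_q$ is given by
\[
V_q|_\xi=H^0(\xi\times O_q,\mathcal{L})^\Gamma.
\]
If $O_q$ is free, this is the fiber of the Higgs bundle at a point of $O_q$.
Otherwise it is an isotypic part of that fiber for the stabilizer, that is, a graded piece of the parabolic flag.
The linearization of $\mathcal{L}$ selects the piece, and the argument below works for every choice.

\begin{proof}[Proof of Theorem~\ref{thmB}]
By definition, $\chi_t(\mathcal{F},\mathcal{G})=\sum_i(-1)^i\chi_t(\mathrm{Ext}^i(\mathcal{F},\mathcal{G}))$, and the duals are derived.
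The upward flows are affine, and the sheaves $\mathcal{P}_I$, $\mathcal{P}_J$ are locally free near them.
Hence
\[
\mathrm{RHom}(\mathcal{W}_I^\vee,\mathcal{P}_J)=H^0(W^+_I,\mathcal{P}_J),\qquad
\mathrm{RHom}(\mathcal{P}_I^\vee,\mathcal{W}_J)=H^0(W^+_J,\mathcal{P}_I).
\]
Transposing $A$ in Proposition~\ref{prop:sections}, we see that it suffices to prove $H(p,q)\simeq H(q,p)$.

The identification of $L_p\setminus\{p\}$ above extends to an isomorphism of affine lines $L_p\simeq(O_p\times\C)/\Gamma$.
The quotient map $O_p\times\C\to L_p$ is a flat family of closed subschemes of $E\times\C$.
It agrees with the universal cluster away from $p$, and hence everywhere, by uniqueness of flat limits.
Therefore
\[
H(p,q)=\big(H^0(O_p\times O_q,\mathcal{L})\otimes\C[z]\big)^\Gamma,
\]
graded by the degree in the coordinate $z$ on $\C$.
Swapping the factors of $E\times E$ identifies this space with $H(q,p)$.
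\end{proof}

\begin{rmk}
In~\cite{MZ}, the equivariant structures of the bundles $V_q$ enter through a table of their fibers~\cite[Table~4]{MZ}.
Proposition~\ref{prop:sections} holds for arbitrary bundles, so one can also start from that table.
Its entries give
\[
\chi_t(H(p,q))=\frac{\chi_t(V_q|_p)}{1-t^{w_p}}=\frac{\gcd(m_p,m_q)}{1-t^{\gcd(w_p,w_q)}},
\]
which is again symmetric in $p$ and $q$.
We prefer the argument above, since it also accounts for the action of stabilizers on the fibers of $\mathcal{L}$, which can shift these weights.
\end{rmk}

\end{document}
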